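\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\real}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\jj}{\mathrm{j}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dom}{dom}

\title{Global Stability of Network Gradient Flows with Heterogeneous Delays up to the Linear Limit\\ via Lur'e Multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this letter, we study projected gradient flows over networks with heterogeneous delays. The motivating case is the dual algorithm for congestion control. Its linearization is known to be stable on every topology when a product of gains, slopes and round-trip times is below $\pi/2$. We prove that the same constant guarantees global convergence of the nonlinear dynamics for all demand functions that obey the slope bounds. The result allows arbitrary routing, arbitrary forward and backward delays, and the projection of prices, and the constant cannot be raised on any topology. The proof combines a virtual system argument with a multiplier inequality for Lur'e systems with cocoercive nonlinearities. We obtain the same constant for primal gradient algorithms, gradient flows with stale gradients, and nonlinear consensus.
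\end{abstract}

\section{Introduction}
Many distributed controllers implement a gradient flow whose terms are evaluated at different places in a network. Congestion control is the classical example~\cite{KMT,LL}. Each link integrates its excess traffic into a nonnegative price, and each source sets its rate as a decreasing function of the prices on its route. Both signals arrive late, by amounts that vary across the network.

Suppose that link $l$ has gain $\gamma_l$, and that route $i$ crosses $M_i$ links, has round-trip time $\tau_i$, and responds to prices with slope $L_i$. Under the usual nondegeneracy assumptions, the linearized network is stable if
\begin{equation}\label{eq:intro}
\gamma_l\sum_{i\text{ uses }l}M_iL_i\tau_i<\frac{\pi}{2}\qquad\text{for every link }l,
\end{equation}
whatever the topology~\cite{PDL,Vin}. This raises a question of Kalman type: if $L_i$ bounds the slope of the $i$th demand function everywhere, does~\eqref{eq:intro} imply global stability of the nonlinear network? Statements of this kind fail for general Lur'e systems~\cite{Bar}. We show that this one is true.

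\textit{Literature Review:} Johari and Tan~\cite{JT} proved a local stability condition for equal round-trip times and conjectured its extension to heterogeneous ones. Massouli\'e~\cite{Mas} proved a continuous-time version with a smaller constant, and Vinnicombe~\cite{Vin} obtained $\pi/2$. Paganini, Doyle and Low~\cite{PDL} established the corresponding result for a dual algorithm. All of these results concern linearizations.

For the nonlinear dynamics on general topologies, convergence is known for sufficiently small steps~\cite{LL}, under small-gain conditions~\cite{FAW}, through Lyapunov--Krasovskii functionals~\cite{Pap}, and under delay-independent conditions~\cite{YDS}. These results do not reach the linear limit. The standard energy argument, for instance, gives $1$ in place of $\pi/2$ (Remark~\ref{rem:one}). Sharper results exist for a single link~\cite{WP,PL}. The closest work is by Peet and Lall~\cite{PL}, who use integral quadratic constraints to reach the constant $\pi/2$ for one link whose sources share one delay. To our knowledge, the question has remained open for general topologies with heterogeneous delays. One obstacle is that the Popov multiplier that is exact for a single loop depends on the delay of that loop.

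\textit{Contributions:} Our main contribution, Theorem~\ref{thm:main}, answers the question for a general class of delayed subgradient flows. If a loop gain $\beta$ is less than $\pi/2$, then every trajectory converges to an equilibrium. In congestion control, $\beta$ is at most the largest left-hand side in~\eqref{eq:intro}. We assume no strict convexity, no rank condition and no uniqueness of equilibria. Proposition~\ref{prop:sharp} shows that the constant is optimal on every topology.

We share the Lur'e viewpoint of Davydov and Bullo~\cite{DB}, who study projection-based controllers without delays. They regard the closed loop as a Lur'e system with a cocoercive nonlinearity, combine quadratic constraints by the S-procedure, and transfer the conclusion from a virtual system to the true one. Our virtual systems connect the delayed flow to a contracting flow without delays, and our S-procedure uses dynamic multipliers.

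Our second contribution is the construction of these multipliers. One multiplier has constant phase $\arctan(\pi/2)$ and serves the whole network, and a second one is tuned to each round-trip time. A single scalar inequality, Lemma~\ref{lem:phase}, shows that the pair loses nothing at the critical frequency. It applies whether the round-trip times belong to the nonlinearities or to the integrators.

Finally, we apply the result to dual and primal congestion control, to stale gradients, and to consensus.

\section{Prerequisite Material}
We write $|\cdot|$ for the Euclidean norm and the induced matrix norm. The norms of $L^2(\real)$ and $L^2(-\infty,T)$ are $\|\cdot\|$ and $\|\cdot\|_T$. A signal $v$ is in $H^1$ if $v,\dot v\in L^2(\real)$. With $\jj=\sqrt{-1}$ and $\hat v(\omega)=\pi^{-1/2}\int v(t)\e^{-\jj\omega t}dt$, real signals satisfy $\int u^\top v\,dt=\re\int_0^\infty\hat u^*\hat v\,d\omega$.

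\subsection{Subgradient Flows and Virtual Systems}
\begin{prop}[{\cite[Theorem~3.6, Lemmas~3.1 and~3.3]{Bre}}]\label{prop:brezis}
Let $g$ be closed, proper and convex on $\real^N$, let $x_0\in\dom g$, and let $e\in L^2_{\mathrm{loc}}$. The inclusion $\dot x+\partial g(x)\ni e$, $x(0)=x_0$, has a unique solution on $[0,\infty)$, and $\dot x\in L^2_{\mathrm{loc}}$. The function $g(x(t))$ is locally absolutely continuous with derivative $(e-\dot x)^\top\dot x$. Solutions from $x_0$ with inputs $e,e'$ satisfy $|x(t)-x'(t)|\le\int_0^t|e-e'|$.
\end{prop}
By Picard iteration with the last estimate, existence and uniqueness persist when $e$ also contains a Lipschitz function of present and delayed states.

The virtual system method~\cite{WS,DB} analyzes a trajectory by finding an auxiliary system of which it is also a solution. The auxiliary system may depend on the trajectory. In our case, this dependence enters through an additive input, which we switch off after a finite time.

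\subsection{Cyclically Monotone Signals}
\begin{definition}
A pair $(u,v)\in L^2\times H^1$ is \emph{cyclically monotone} if there exists $V\in L^1(\real)$ such that, for almost every $t$ and all $t'$,
\begin{equation}\label{eq:cm}
V(t')\ge V(t)+u(t)^\top\big(v(t')-v(t)\big).
\end{equation}
\end{definition}

\begin{lemma}\label{lem:cm}
The following pairs are cyclically monotone:
\begin{enumerate}[label=(\roman*)]
\item $(s,x)\in L^2\times H^1$, where $s(t)\in\partial g(x(t))$ almost everywhere and $g\ge0=g(0)$ is closed and convex;
\item $(u,y-u/L)$, where $y\in H^1$, $u=\nabla f(y)$, and $f\ge0=f(0)$ is convex with $L$-Lipschitz gradient.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), take $V=g(x)$, which is integrable because $0\le g(x)\le s^\top x$. For (ii), note that $u\in H^1$ and take $V=f(y)-|u|^2/(2L)\in L^1$. Then~\eqref{eq:cm} is a rearrangement of
\[
f(y')\ge f(y)+\nabla f(y)^\top(y'-y)+\tfrac1{2L}|\nabla f(y')-\nabla f(y)|^2,
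\]
the inequality that underlies the cocoercivity of $\nabla f$~\cite[Theorem~2.1.5]{Nes}.
\end{proof}

\section{Phase Multipliers for Lur'e Systems}
For $u\in L^2$, $v\in H^1$ and a real function $\psi$ on $(0,\infty)$, define
\[
[u,v]_\psi:=\re\int_0^\infty\omega\,\e^{\jj\psi(\omega)}\,\hat u(\omega)^*\hat v(\omega)\,d\omega .
\]
We will use the two elementary facts
\begin{equation}\label{eq:facts}
[u,v]_\psi\le\|u\|\,\|\dot v\|,\qquad
[\dot v,v]_\psi=\int_0^\infty\!\omega^2\sin\psi\,|\hat v|^2d\omega .
\end{equation}

\begin{theorem}[Admissible phases]\label{thm:mult}
Let $\psi$ be bounded and holomorphic on the open right half-plane, real on $(0,\infty)$, and such that $|\re\psi|\le\pi/2$. Then $[u,v]_\psi\ge0$ for every cyclically monotone pair $(u,v)$.
\end{theorem}
\begin{proof}
Set $t'=t-\eta$ in~\eqref{eq:cm} and integrate in $t$. This gives $\int u(t)^\top(v(t)-v(t-\eta))\,dt\ge0$ for every $\eta\in\real$. Averaging in $\eta$ yields
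\begin{equation}\label{eq:ZF}
\re\int_0^\infty(1-\Phi)\,\hat u^*\hat v\,d\omega\ge0
\end{equation}
whenever $\Phi(\omega)=\int\e^{-\jj\omega\eta}\mu(d\eta)$ for a probability measure $\mu$, that is, for every characteristic function $\Phi$.

The function $\e^{\jj\psi}$ is bounded and holomorphic, with nonnegative real part. By the Herglotz representation, the multiplier $M(\omega):=\omega\e^{\jj\psi(\omega)}$ satisfies, for $\omega>0$,
\[
M(\omega)=\jj b\omega+\int_\real\Big(1-\frac{\sigma}{\sigma+\jj\omega}-\frac{\jj\omega\sigma}{1+\sigma^2}\Big)\nu(d\sigma).
\]
Here $b\in\real$, and $\nu$ is a nonnegative measure without atoms such that $\int(1+\sigma^2)^{-1}d\nu<\infty$. The formula extends $M$ continuously to $\real$, with $M(0)=0$ and $M(-\omega)=\overline{M(\omega)}$.

For $\sigma\ne0$, the function $\sigma/(\sigma+\jj\omega)$ is the characteristic function of a one-sided exponential law. Let $M_k$ be obtained by restricting the integral to $|\sigma|\le k$, and let $\epsilon>0$. Then $\e^{-\epsilon M_k}$ is the characteristic function of a shifted compound Poisson law. Since $M_k\to M$ pointwise, L\'evy's continuity theorem shows that $\e^{-\epsilon M}$ is a characteristic function.

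Apply~\eqref{eq:ZF} with $\Phi=\e^{-\epsilon M}$, divide by $\epsilon$, and let $\epsilon\to0$. Dominated convergence applies, because $\re M\ge0$ gives $|1-\e^{-\epsilon M}|/\epsilon\le|M|=|\omega|$.
\end{proof}

Inequality~\eqref{eq:ZF} is that of O'Shea, Zames and Falb~\cite{OS,ZF}. The link between functions with positive real part and L\'evy exponents is due to Rogers~\cite{Rog}; see also~\cite{Kwa}.

We now choose the phases. Set $\phi:=\arctan(\pi/2)$ and
\begin{equation}\label{eq:zeta}
\zeta(\theta):=\phi-(4\phi-\pi)\,\frac{\theta}{\theta+\pi/2}.
\end{equation}
For $\re\theta\ge0$, the fraction lies in the disc with diameter $[0,1]$, so
\begin{equation}\label{eq:range}
0<\pi-3\phi\le\re\zeta(\theta)\le\phi<\pi/2 .
\end{equation}
Hence, for every $\tau\ge0$, Theorem~\ref{thm:mult} applies to each of the phases $\phi$, $\ \pi/2-\phi$, $\ \zeta(\omega\tau)$ and $\pi/2-\zeta(\omega\tau)$.

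\begin{lemma}[Phase inequality]\label{lem:phase}
For all $\theta\ge0$,
\begin{equation}\label{eq:phase}
\big|\e^{\jj(\phi+\theta)}-\e^{\jj\zeta(\theta)}\big|\le2\sqrt{\theta\cos\phi\,\cos\zeta(\theta)} .
\end{equation}
\end{lemma}
The proof is in the Appendix. Equality holds at $\theta=0$ and at $\theta=\pi/2$, which is the critical frequency of a delayed integrator. The angle $\phi$ is determined by the tangent to the Nyquist curve of $\e^{-s\tau}/(s\tau)$ at that frequency. This curve does not depend on $\tau$, which is the observation behind Vinnicombe's linear analysis~\cite{Vin}. The phase $\zeta$ carries that observation over to nonlinear loops.

\section{Network Gradient Flows with Delays}
Consider integrators with states $x_l\in\real^{n_l}$, $l\in\{1,\dots,n\}$, and nonlinearities with inputs $y_i\in\real^{m_i}$, $i\in\{1,\dots,m\}$. Given gains $\gamma_l>0$, a block matrix $R=(R_{il})$, and constant delays $a_{il},b_{il}\ge0$, we study
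\begin{equation}\label{eq:sys}
\begin{aligned}
\dot x_l(t)&\in-\gamma_l\Big(\partial g_l(x_l(t))+\sum_iR_{il}^\top u_i(t-b_{il})\Big),\\
u_i(t)&=\nabla f_i(y_i(t)),\qquad y_i(t)=\sum_lR_{il}\,x_l(t-a_{il}).
\end{aligned}
\end{equation}
Without delays,~\eqref{eq:sys} is a subgradient flow of
\[
F(x):=g(x)+\sum_if_i\big((Rx)_i\big),\qquad g(x):=\sum_lg_l(x_l).
\]
With or without delays, its equilibria are the minimizers of $F$. An indicator function in $g_l$ produces a projection. We call $\tau_{il}:=a_{il}+b_{il}$ the round-trip times.

Our question is the following. \textbf{How large may the loop gain of~\eqref{eq:sys} be if every trajectory is to converge, for all convex functions with the given slope bounds?}

\subsection{Assumptions and Well-Posedness}
We work under three assumptions:
\begin{enumerate}[label=(A\arabic*),leftmargin=*]
\item\label{A1} \textbf{(Convexity and slope bounds)} Each $g_l$ is closed, proper and convex. Each $f_i$ is convex with $L_i$-Lipschitz gradient, where $L_i>0$.
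\item\label{A2} \textbf{(Existence of an equilibrium)} $F$ has a minimizer.
\item\label{A3} \textbf{(Round-trip structure)} Either (D) $\tau_{il}=\tau_i$ for all $i,l$, or (P) $\tau_{il}=\tau_l$ for all $i,l$.
\end{enumerate}
Case (D) arises in dual algorithms and case (P) in primal ones. The split of each round trip into $a_{il}$ and $b_{il}$ is arbitrary, and the delays of pairs with $R_{il}=0$ play no role. The loop gain is
\begin{equation}\label{eq:beta}
\beta:=\sup_{\omega\in\real}|S(\omega)|^2,\quad
S_{il}(\omega):=\sqrt{\gamma_lL_i\tau_{il}}\;\e^{-\jj\omega a_{il}}R_{il}.
\end{equation}

Let $h:=\max_{i,k,l}(a_{ik}+b_{il})$. An \emph{initial history} is a continuous function $x$ on $[-h,0]$ with $x(0)\in\dom g$. By Proposition~\ref{prop:brezis} and the comment after it, every initial history has a unique solution on $[0,\infty)$.

We make two normalizations in the proofs. First, the substitution $x_l=\sqrt{\gamma_l}\,\tilde x_l$ gives $\gamma_l=1$ and leaves $S$ unchanged. Second, we fix a minimizer $x^\star$ and set $u_i^\star=\nabla f_i((Rx^\star)_i)$, so that $-R^\top u^\star\in\partial g(x^\star)$. We translate $x^\star$ to the origin, subtract from each $f_i$ its tangent with slope $u_i^\star$, and subtract from each $g_l$ its tangent with slope $-(R^\top u^\star)_l$. The dynamics are unchanged, $F$ changes by a constant, and
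\begin{equation}\label{eq:norm}
\gamma_l=1,\qquad f_i\ge0=f_i(0),\qquad g_l\ge0=g_l(0).
\end{equation}
The letter $c$ denotes constants that depend only on $R$, the gains, the $L_i$ and the delays.

\subsection{Gain Analysis for the Virtual Systems}
Throughout this subsection we assume \ref{A1}--\ref{A3}, \eqref{eq:norm} and $\beta<\pi/2$. If $\beta=0$, we replace it by any number in $(0,\pi/2)$. For $\lambda\in[0,1]$, let
\[
G_\lambda[x]_l(t):=\sum_iR_{il}^\top\nabla f_i\Big(\sum_kR_{ik}x_k(t-\lambda a_{ik}-\lambda b_{il})\Big).
\]
For $\varepsilon\ge0$ and $d\in L^2(\real)$, we introduce the virtual system
\begin{equation}\label{eq:virtual}
\dot x+\partial g(x)+\varepsilon x+G_\lambda[x]\ni d .
\end{equation}
A solution on $\real$ is \emph{from rest} if $x$ and $d$ vanish on a left half-line. For $(\lambda,\varepsilon)=(1,0)$ and $d=0$, we recover~\eqref{eq:sys}. For $\lambda=0$ and $\varepsilon>0$, the system is the subgradient flow of $F+\frac\varepsilon2|\cdot|^2$, which is contracting with rate $\varepsilon$.

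We have $\|x(\cdot-\eta)-x(\cdot-\eta')\|_T\le|\eta-\eta'|\,\|\dot x\|_T$ for $\eta,\eta'\ge0$. Hence there is a constant $c_1>0$ such that, for all $T$,
\begin{equation}\label{eq:mismatch}
\|G_\lambda[x]-G_{\lambda'}[x]\|_T\le c_1|\lambda-\lambda'|\,\|\dot x\|_T .
\end{equation}
Finally, set
\[
\Gamma:=\frac{1}{(1-2\beta/\pi)\cos\phi}.
\]

\begin{lemma}[A priori estimate]\label{lem:apriori}
Let $\lambda\in[0,1]$ and $\varepsilon>0$, and let $x$ solve~\eqref{eq:virtual} from rest. If $\|\dot x\|<\infty$, then $\|\dot x\|\le\Gamma\|d\|$.
\end{lemma}
\begin{proof}
The signal $x$ also solves the contracting system with input $e=d+G_0[x]-G_\lambda[x]$, and $e\in L^2$ by~\eqref{eq:mismatch}. Since $0\in\partial F(0)$, we have $\frac12\frac{d}{dt}|x|^2\le-\varepsilon|x|^2+e^\top x$. Hence $\varepsilon\|x\|\le\|e\|$, and so $x\in H^1$.

Multiplying the delays by $\lambda$ preserves \ref{A3} and replaces $S(\omega)$ by $\sqrt\lambda\,S(\lambda\omega)$. We may therefore absorb $\lambda$ into the delays. Define $y$ and $u$ as in~\eqref{eq:sys}, and let $z_l(t):=\sum_iR_{il}^\top u_i(t-b_{il})$. Then $y,u,z\in H^1$ and
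\begin{equation}\label{eq:balance}
\dot x+s+z=d,
\end{equation}
where $s\in L^2$ and $s_l\in\partial g_l(x_l)+\varepsilon x_l$. By Lemma~\ref{lem:cm}, the pairs $(s_l,x_l)$ and $(u_i,y_i-u_i/L_i)$ are cyclically monotone. In the frequency domain,
\begin{equation}\label{eq:recip}
\hat z_l^*\hat x_l=\sum_i\e^{\jj\omega\tau_{il}}\,\hat u_i^*\,\e^{-\jj\omega a_{il}}R_{il}\hat x_l .
\end{equation}

\emph{Case (D).} Summing~\eqref{eq:recip} over $l$ gives $\hat z^*\hat x=\sum_i\e^{\jj\omega\tau_i}\hat u_i^*\hat y_i$. Pair~\eqref{eq:balance} with $x$ at the constant phase $\phi$. By~\eqref{eq:facts} and $[s,x]_\phi\ge0$,
\begin{equation}\label{eq:D1}
\sin\phi\,\|\dot x\|^2+\sum_i[u_i,y_i]_{\phi+\omega\tau_i}\le\|d\|\,\|\dot x\| .
\end{equation}
Let $\theta=\omega\tau_i$ and $\zeta=\zeta(\theta)$. Lemma~\ref{lem:phase} and Young's inequality give
\[
\re\big[(\e^{\jj(\phi+\theta)}-\e^{\jj\zeta})\hat u_i^*\hat y_i\big]
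\ge-\frac{\cos\zeta}{L_i}|\hat u_i|^2-L_i\theta\cos\phi\,|\hat y_i|^2 .
\]
Multiplying by $\omega$ and integrating, we obtain
\[
[u_i,y_i]_{\phi+\omega\tau_i}\ge[u_i,y_i-u_i/L_i]_{\zeta(\omega\tau_i)}-L_i\tau_i\cos\phi\,\|\dot y_i\|^2 .
\]
The first term on the right is nonnegative by Theorem~\ref{thm:mult}. Moreover, $\sum_iL_i\tau_i|\hat y_i|^2=|S\hat x|^2\le\beta|\hat x|^2$. Thus~\eqref{eq:D1} implies
\[
(\sin\phi-\beta\cos\phi)\|\dot x\|^2\le\|d\|\,\|\dot x\| .
\]
This proves the claim, since $\sin\phi-\beta\cos\phi=\pi/(2\Gamma)$.

\emph{Case (P).} Let $\theta_l=\omega\tau_l$ and $\zeta_l=\zeta(\theta_l)$. Now~\eqref{eq:recip} gives $\sum_l\e^{-\jj\theta_l}\hat z_l^*\hat x_l=\hat u^*\hat y$. In addition,
\[
\sqrt{\tau_l}\,\e^{\jj\theta_l}\hat z_l=\sum_iS_{il}^*\,\hat u_i/\sqrt{L_i},
\]
so $\sum_l\tau_l|\hat z_l|^2\le\beta\sum_i|\hat u_i|^2/L_i$. The inequalities $[u_i,y_i-u_i/L_i]_{\pi/2-\phi}\ge0$ therefore yield
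\[
\frac{\sin\phi}{\beta}\sum_l\int_0^\infty\theta_l|\hat z_l|^2d\omega\le\sum_l[z_l,x_l]_{\pi/2-\phi-\theta_l}.
\]
The inequalities $[s_l,x_l]_{\pi/2-\zeta_l}\ge0$, with~\eqref{eq:balance} and~\eqref{eq:facts}, yield
\[
\sum_l\int_0^\infty\!\omega^2\cos\zeta_l|\hat x_l|^2d\omega\le\|d\|\,\|\dot x\|-\sum_l[z_l,x_l]_{\pi/2-\zeta_l}.
\]
Add the last two displays. By Lemma~\ref{lem:phase}, the integrand of the difference of the two brackets with index $l$ is at most
\begin{multline*}
2\sqrt{\theta_l\cos\phi\cos\zeta_l}\;|\hat z_l|\,\omega|\hat x_l|\\
\le\frac{\sin\phi}{\beta}\theta_l|\hat z_l|^2+\frac{2\beta}{\pi}\,\omega^2\cos\zeta_l\,|\hat x_l|^2,
\end{multline*}
where we used $\cot\phi=2/\pi$. The terms in $|\hat z_l|^2$ are integrable and cancel. Since $\cos\zeta_l\ge\cos\phi$ by~\eqref{eq:range}, we conclude that $\Gamma^{-1}\|\dot x\|^2\le\|d\|\,\|\dot x\|$.
\end{proof}

The multipliers are noncausal, and Lemma~\ref{lem:apriori} assumes that $\dot x\in L^2$. We remove this assumption by adapting the homotopy of Megretski and Rantzer~\cite{MR}. We deform the delays, because by~\eqref{eq:mismatch} the resulting mismatch is controlled by $\dot x$ alone.

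\begin{theorem}[Finite gain]\label{thm:gain}
Every solution from rest of~\eqref{eq:virtual} with $(\lambda,\varepsilon)=(1,0)$ satisfies $\|\dot x\|\le\Gamma\|d\|$.
\end{theorem}
\begin{proof}
First fix $\varepsilon>0$. Let $\Lambda$ be the set of $\lambda\in[0,1]$ for which all solutions from rest have $\dot x\in L^2$. Proposition~\ref{prop:brezis}, applied to $F+\frac\varepsilon2|\cdot|^2\ge0$, gives $\|\dot x\|_T^2\le\|d\|\,\|\dot x\|_T$ when $\lambda=0$. Thus $0\in\Lambda$.

Let $\lambda\in\Lambda$, and let $\lambda'\in[0,1]$ satisfy $|\lambda'-\lambda|\le1/(2c_1\Gamma)$. Let $x$ be a solution from rest for $\lambda'$, and fix $T$. Drive the virtual system with parameter $\lambda$ by the input
\[
d_T:=\big(d+G_\lambda[x]-G_{\lambda'}[x]\big)\mathbf 1_{(-\infty,T]}\in L^2 .
\]
By uniqueness, its solution from rest agrees with $x$ up to time $T$. Since $\lambda\in\Lambda$, Lemma~\ref{lem:apriori} applies to that solution. With~\eqref{eq:mismatch}, it gives
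\[
\|\dot x\|_T\le\Gamma\|d_T\|\le\Gamma\|d\|+\tfrac12\|\dot x\|_T .
\]
As $\|\dot x\|_T$ is finite and $T$ is arbitrary, $\lambda'\in\Lambda$. After finitely many steps we reach $1\in\Lambda$.

Now let $x$ be a solution from rest for $(\lambda,\varepsilon)=(1,0)$. Up to time $T$, it agrees with the solution for $\lambda=1$, $\varepsilon>0$ and input $(d+\varepsilon x)\mathbf 1_{(-\infty,T]}$. Hence $\|\dot x\|_T\le\Gamma(\|d\|+\varepsilon\|x\|_T)$. Let $\varepsilon\to0$ and then $T\to\infty$.
\end{proof}

\subsection{Stability Analysis for the Delayed Flow}
\begin{theorem}[Global stability up to the linear limit]\label{thm:main}
Let~\eqref{eq:sys} satisfy \ref{A1}--\ref{A3}, and suppose that $\beta<\pi/2$. Then, from every initial history,
\begin{enumerate}[label=(\roman*)]
\item $\int_0^\infty|\dot x|^2dt<\infty$;
\item for every minimizer $x^\star$ of $F$, with $\varrho:=\max_{[-h,0]}|x-x^\star|$,
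\[
\sup_{t\ge0}|x(t)-x^\star|^2\le c(1+\varrho)^3\big(\varrho+F(x(0))-F(x^\star)\big);
\]
\item $x(t)$ converges to a minimizer of $F$.
\end{enumerate}
\end{theorem}
\begin{proof}
Normalize as in~\eqref{eq:norm} at an arbitrary minimizer $x^\star$. This changes $\varrho$ by at most a constant factor.

\emph{Statement (i).} We represent the initial history by an input. Let $\chi$ be the subgradient flow of $g+|\cdot|$ from $\chi(0)=x(0)$. While $\chi\ne0$, we have $-\dot\chi-\chi/|\chi|\in\partial g(\chi)$, and hence $\frac d{dt}|\chi|\le-1$. So $\chi$ reaches the origin at a time $t_1\le\varrho$. By Proposition~\ref{prop:brezis}, $\int_0^{t_1}|\dot\chi|^2\le g(x(0))+\varrho$.

Define $\bar x(t)=0$ for $t\le-t_1$, $\bar x(t)=\chi(-t)$ on $[-t_1,0]$, and $\bar x(t)=x(t)$ for $t\ge0$. Then $\bar x$ solves~\eqref{eq:virtual} from rest, with $(\lambda,\varepsilon)=(1,0)$ and
\[
d(t)=\begin{cases}
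-2\dot\chi(-t)-\dfrac{\chi(-t)}{|\chi(-t)|}+G_1[\bar x](t),&-t_1<t<0,\\[2mm]
G_1[\bar x](t)-G_1[x](t),&0<t<h,
\end{cases}
\]
and $d=0$ elsewhere. Both $|\bar x|$ and $|x|$ are at most $\varrho$ before time $0$, and $g\le F$. Therefore
\begin{equation}\label{eq:dbound}
\|d\|^2\le c(1+\varrho)^2\big(\varrho+F(x(0))\big).
\end{equation}
Theorem~\ref{thm:gain} now gives (i). From here on, we write $x$ for $\bar x$, and we define $y$, $u$, $z$ and $s\in\partial g(x)$ as in~\eqref{eq:balance}, with $\varepsilon=0$.

\emph{Statement (ii).} Following Artstein~\cite{Art}, set
\[
q_l(t):=\sum_iR_{il}^\top\int_{t-b_{il}}^tu_i(t')\,dt',\qquad\xi:=x-q .
\]
Then $\dot q=R^\top u-z$ and $\dot\xi=d-s-R^\top u$. Since $\|\dot u\|\le c\|\dot x\|$, we have
\[
\|\dot\xi\|+\|Rx-y\|\le c\|\dot x\|,\qquad\|q\|_T\le c\|u\|_T .
\]
Let $L=\max_iL_i$. Convexity gives $s^\top x\ge g(x)$, and cocoercivity gives $u^\top y\ge|u|^2/L$. Writing $\xi^\top\dot\xi=x^\top\dot\xi-q^\top\dot\xi$, we obtain
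\begin{equation}\label{eq:fejer}
\frac12\frac d{dt}|\xi|^2+g(x)+\frac{|u|^2}{L}\le|x||d|+|u||Rx-y|+|q||\dot\xi| .
\end{equation}
The input $d$ is supported in $[-\varrho,h]$ and $x(-\varrho)=0$, so $\int|x||d|\le(\varrho+h)\|\dot x\|\,\|d\|$. The integral of the other two terms on the right, up to time $T$, is at most $c\|u\|_T\|\dot x\|$. By Young's inequality and Theorem~\ref{thm:gain},
\[
\sup_t|\xi(t)|^2+\int_\real g(x)\,dt+\|u\|^2\le c(1+\varrho)\|d\|^2 .
\]
Together with $\sup_t|q(t)|\le c\|u\|$ and~\eqref{eq:dbound}, this proves (ii).

\emph{Statement (iii).} We now know that $u\in L^2$. Hence $q(t)\to0$, and the right-hand side of~\eqref{eq:fejer} is integrable. It follows that $|\xi(t)|$ has a limit. Thus $|x(t)-x^\star|$ has a limit for every minimizer $x^\star$, the norm being that of the coordinates with $\gamma_l=1$.

The function $g(x)+|u|^2+|Rx-y|^2$ is integrable and $x$ is bounded. So there are times $t_k\to\infty$ along which this function tends to zero and $x(t_k)$ tends to a point $x_\infty$. By lower semicontinuity, $g(x_\infty)=0$. By continuity, $\nabla f_i((Rx_\infty)_i)=0$ for all $i$. Hence $x_\infty$ minimizes every term of $F$. As in Opial's argument~\cite{Opi}, the limit of $|x(t)-x_\infty|$ then exists, and it is zero.
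\end{proof}

Statement (ii) gives Lyapunov stability of every equilibrium whenever $g$ is continuous on its domain. This holds if each $g_l$ is an indicator function or a function of one variable.

\begin{remark}\label{rem:one}
In case (D), the standard energy argument pairs~\eqref{eq:balance} with $\dot x$, which amounts to using the phase $\pi/2$ in place of $\phi$. The resulting estimate is
\[
\int\big(u_i(t-\tau_i)-u_i(t)\big)^\top\dot y_i(t)\,dt\ge-L_i\tau_i\|\dot y_i\|^2 .
\]
It is sharp at low frequencies and yields only the condition $\beta<1$.
\end{remark}

\begin{prop}[Sharpness on every topology]\label{prop:sharp}
Fix $R$, the gains $\gamma_l$ and the bounds $L_i$, and let $a_{il}=0$ and $b_{il}=\tau>0$ for all $i,l$. All solutions of~\eqref{eq:sys} converge, for all functions satisfying \ref{A1}--\ref{A2}, if and only if $\beta<\pi/2$.
\end{prop}
\begin{proof}
Sufficiency is Theorem~\ref{thm:main}. Suppose that $\beta\ge\pi/2$, and normalize $\gamma_l=1$. The matrix $S$ is constant and real, so $S^\top Sv=\beta v$ for some real $v\ne0$. Take $g=0$ and $f_i(y)=\frac{\pi L_i}{4\beta}|y|^2$, which satisfy the slope bounds. The system becomes $\dot x(t)=-\frac{\pi}{2\beta\tau}S^\top Sx(t-\tau)$, and $x(t)=\cos(\frac{\pi t}{2\tau})\,v$ is a solution.
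\end{proof}

\section{Applications}
When the blocks are scalar and $R_{il}\in\{0,1\}$, the Cauchy--Schwarz inequality gives, for any weights $w_l>0$,
\begin{equation}\label{eq:schur}
\beta\le\max_l\;\frac{\gamma_l}{w_l}\sum_iR_{il}L_i\tau_{il}\,(Rw)_i .
\end{equation}

\subsection{Dual Congestion Control}
Let $R_{il}=1$ if route $i$ uses link $l$, and $R_{il}=0$ otherwise. Let $M_i=\sum_lR_{il}$, and let $C_l$ be the capacity of link $l$. The prices $p_l\ge0$ and the rates $r_i$ evolve according to~\cite{LL,PDL}
\begin{equation}\label{eq:dual}
\begin{aligned}
\dot p_l(t)&=\gamma_l\Big[\sum_iR_{il}\,r_i(t-b_{il})-C_l\Big]^+_{p_l(t)},\\
r_i(t)&=D_i\Big(\sum_lR_{il}\,p_l(t-a_{il})\Big),\qquad a_{il}+b_{il}=\tau_i .
\end{aligned}
\end{equation}
Here $[v]^+_p$ equals $v$ if $p>0$, and $\max\{v,0\}$ if $p=0$.

\begin{corollary}[Global stability of the dual algorithm]\label{cor:dual}
Suppose that each demand function $D_i$ is nonincreasing and $L_i$-Lipschitz on $[0,\infty)$, and that~\eqref{eq:dual} has an equilibrium. If~\eqref{eq:intro} holds, then every equilibrium is Lyapunov stable, and the prices and rates converge to an equilibrium from every continuous nonnegative history.
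\end{corollary}
\begin{proof}
Extend $D_i$ by the constant $D_i(0)$ to negative arguments, and let $f_i'=-D_i$. Let $g_l(p)=C_lp$ for $p\ge0$ and $g_l(p)=+\infty$ otherwise. Then~\eqref{eq:dual} is~\eqref{eq:sys} in case (D). Taking $w_l=1$ in~\eqref{eq:schur} gives $\beta<\pi/2$, so Theorem~\ref{thm:main} applies.
\end{proof}

The oscillation in Proposition~\ref{prop:sharp} also occurs in~\eqref{eq:dual}. It suffices to take demands that are affine near an equilibrium with positive prices, and a small amplitude. In the setting of that proposition, $\beta$ equals the left-hand side of~\eqref{eq:intro} whenever the latter is the same for all links. So the constant in~\eqref{eq:intro} cannot be raised.

\begin{example}\label{ex:PDL}
The protocol of~\cite{PDL} has $\gamma_l=1/C_l$ and $D_i(p)=\bar r_i\exp(-\alpha_ip/(M_i\tau_i))$, where $\bar r_i$ is the maximal rate. Corollary~\ref{cor:dual} gives global stability, for all delays, if
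\[
\sum_iR_{il}\,\alpha_i\bar r_i<\frac\pi2\,C_l\qquad\text{for every link }l.
\]
The local condition has the equilibrium rates in place of the $\bar r_i$. We do not claim global stability under that weaker condition. Our bound is optimal for the class of demands with given slopes, and an argument tailored to one demand function, such as the single-link analysis in~\cite{PL}, may allow larger gains for that function.
\end{example}

\subsection{Primal Congestion Control}
Now let $l$ index routes and $i$ index links. Consider the gradient form of the primal algorithm~\cite{FAW},
\begin{equation}\label{eq:primal}
\dot r_l(t)=\gamma_l\Big[U_l'(r_l(t))-\sum_iR_{il}P_i\big(y_i(t-b_{il})\big)\Big]^+_{r_l(t)},
\end{equation}
where $y_i(t)=\sum_lR_{il}r_l(t-a_{il})$ and $a_{il}+b_{il}=\tau_l$. The utilities $U_l$ are concave and upper semicontinuous on $[0,\infty)$, and differentiable on $(0,\infty)$. Logarithmic utilities are allowed.

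\begin{corollary}[Global stability of the primal algorithm]
Suppose that each price function $P_i$ is nondecreasing and $L_i$-Lipschitz, and that~\eqref{eq:primal} has an equilibrium. Let $N_i$ be the number of routes through link $i$. If
\[
\gamma_l\tau_l\sum_iR_{il}N_iL_i<\frac\pi2\qquad\text{for every route }l,
\]
then the rates converge to an equilibrium from every continuous positive history.
\end{corollary}
\begin{proof}
Take $f_i'=P_i$, and take $g_l=-U_l$ on $[0,\infty)$ and $g_l=+\infty$ elsewhere. Apply Theorem~\ref{thm:main} in case (P), using~\eqref{eq:schur} with $w_l=1$.
\end{proof}

\subsection{Stale Gradients and Consensus}
With a single vector integrator and $a_{i1}=0$, we have $\beta=\gamma_1|\sum_iL_i\tau_iR_{i1}^\top R_{i1}|$. Theorem~\ref{thm:main} then has two immediate consequences.

\begin{corollary}[Stale gradients]
Under \ref{A1}--\ref{A2}, every solution of
\[
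\dot x(t)\in-\partial g(x(t))-\sum_i\nabla f_i(x(t-\tau_i))
\]
converges to a minimizer of $g+\sum_if_i$ if $\sum_iL_i\tau_i<\pi/2$.
\end{corollary}
For scalar linear equations, this is the condition in~\cite{Kri}. Here it holds in every dimension, for nonquadratic costs, and with constraints.

\begin{corollary}[Nonlinear consensus]
Let $B_i$ be the columns of the incidence matrix of a connected undirected graph. Let each $\Psi_i:\real\to\real$ be nondecreasing and $L_i$-Lipschitz, and vanish exactly at $0$. If $|\sum_iL_i\tau_iB_iB_i^\top|<\pi/2$, then
\[
\dot x(t)=-\sum_iB_i\Psi_i\big(B_i^\top x(t-\tau_i)\big)
\]
reaches consensus at the average of the entries of $x(0)$.
\end{corollary}
Indeed, the minimizers are the consensus vectors, and the average is conserved. This extends the linear delay margins of~\cite{OM,BF} to nonlinear couplings.

\section{Discussion and Future Work}
We have shown that the constant $\pi/2$ of the linear theory is also the exact constant for global stability of network gradient flows with slope-restricted nonlinearities and heterogeneous delays. The proof uses one multiplier of constant phase for the network, one multiplier for each delay, and a chain of virtual systems that starts from a contracting flow.

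Several questions lie outside our result. First, our slope bounds are global. For the exponential demands of Example~\ref{ex:PDL}, one may ask whether the equilibrium slopes suffice. With one link, one route and a positive price, that model is Wright's equation, for which the answer required a computer-assisted proof~\cite{BJ}. Second, the primal algorithm of~\cite{KMT,JT} multiplies prices by rates and is not of the form~\eqref{eq:sys}. Finally, it would be useful to have a discrete-time version of Lemma~\ref{lem:phase}, and to treat round-trip times that depend on both indices.

\appendix[Proof of Lemma~\ref{lem:phase}]
Let $\kappa=4\phi-\pi$ and write $\zeta=\zeta(\theta)$. We use the numerical bounds
\begin{gather*}
1.0038<\phi<1.0039,\qquad 0.8736<\kappa<0.8741,\\
0.5370<\cos\phi<0.5371,\qquad\sin\phi>0.8435 .
\end{gather*}
By~\eqref{eq:zeta}, $-1<\zeta'<0$ on $[0,\infty)$. With~\eqref{eq:range}, this shows that $\cos\zeta$ is positive and increasing in $\theta$. Also,
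\[
\zeta(\tfrac\pi6)=\tfrac\pi4,\qquad\zeta(\tfrac\pi4)=\tfrac{\pi-\phi}3,\qquad\zeta(\tfrac\pi2)=\tfrac\pi2-\phi .
\]
Inequality~\eqref{eq:phase} is equivalent to
\begin{equation}\label{eq:goal}
\sin^2\frac{\theta+\phi-\zeta}{2}\le\theta\cos\phi\,\cos\zeta .
\end{equation}

\emph{Case 1: $0\le\theta\le\pi/4$.} Since $\sin^2v\le v^2$, the left-hand side of~\eqref{eq:goal} is at most $\theta k(\theta)$, where
\[
k(\theta):=\frac\theta4\Big(1+\frac{\kappa}{\theta+\pi/2}\Big)^2 .
\]
For $\theta>0$,
\[
\frac{k'}{k}\ge\frac1\theta-\frac{2\kappa}{(\theta+\pi/2)^2}\ge\frac1\theta-\frac{\kappa}{\pi\theta}>0,
\]
so $k$ is increasing. On $[0,\pi/6]$, we have
\[
k\le k(\pi/6)<0.27<\cos^2\phi\le\cos\phi\cos\zeta .
\]
On $[\pi/6,\pi/4]$, we have
\[
k\le k(\pi/4)<0.37<\cos\phi\cos(\pi/4)\le\cos\phi\cos\zeta .
\]

\emph{Case 2: $\pi/4\le\theta\le3\pi/2$.} Let $\delta=\theta-\pi/2\in[-\pi/4,\pi]$. We use $\frac\pi2\cos\phi=\sin\phi$ and the identity
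\[
\sin^2\frac{A-\zeta}2=\cos^2\frac{A+\zeta}2-\cos A\cos\zeta
\]
with $A=\theta+\phi$. Then~\eqref{eq:goal} becomes
\begin{multline}\label{eq:goal2}
\sin^2\frac{\delta+\zeta(\theta)-\zeta(\pi/2)}{2}\\
\le\cos\zeta\,\big[(1-\cos\delta)\sin\phi+(\delta-\sin\delta)\cos\phi\big].
\end{multline}
As $-1<\zeta'<0$, the number $\delta+\zeta(\theta)-\zeta(\pi/2)$ lies between $0$ and $\delta$. So the left-hand side of~\eqref{eq:goal2} is at most $\sin^2(\delta/2)=\frac12(1-\cos\delta)$.

Next, $\delta-\sin\delta\ge-0.28(1-\cos\delta)$. This is clear for $\delta\ge0$. For $v=-\delta\in(0,\pi/4]$, it follows from
\[
\frac{v-\sin v}{1-\cos v}\le\frac{v/3}{1-v^2/12}<0.28 .
\]
Moreover, $\cos\zeta\ge\cos\frac{\pi-\phi}{3}>0.75$ and $\sin\phi-0.28\cos\phi>0.69$. The right-hand side of~\eqref{eq:goal2} is therefore at least $0.51(1-\cos\delta)$, which proves~\eqref{eq:goal2}.

\emph{Case 3: $\theta\ge3\pi/2$.} The right-hand side of~\eqref{eq:goal} is at least $\frac{3\pi}2\cos^2\phi>1$. \hfill$\square$

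\end{document}
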